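\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\nri}{n\rightarrow\infty}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Zeros of non-Baxter polynomials]{Locating All Zeros of non-Baxter Orthogonal and Paraorthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros of orthogonal and paraorthogonal polynomials on the unit circle whose Verblunsky coefficients tend to zero slowly. For coefficients asymptotic to a monotone sequence, we give a necessary and sufficient condition for the gap around $1$ to have the size predicted by the constant coefficient case. For a class of convex coefficients containing $-c(n+n_0)^{-b}$ for every $b\in(0,1)$, we locate every zero with an error smaller than the local spacing. The zeros next to the gap are governed by the Airy function, and their spacing is of order $n^{-(2+b)/3}$ instead of the conjectured $2\pi/n$.
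\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mu$ be an infinitely supported probability measure on $\partial\bbD$, with monic orthogonal polynomials $\Phi_n$ and orthonormal polynomials $\varphi_n$. Writing $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$, we have the Szeg\H{o} recursion
\[
\Phi_{n+1}(z)=z\Phi_n(z)-\bar\alpha_n\Phi_n^*(z),
\]
where the $\alpha_n\in\bbD$ are the \textit{Verblunsky coefficients} (see \cite{OPUC1}). Replacing $\alpha_n$ by a number $\beta\in\partial\bbD$ produces the \textit{paraorthogonal polynomial}
\[
\Phi_{n+1}^{(\beta)}(z)=z\Phi_n(z)-\bar\beta\Phi_n^*(z).
\]
Its zeros are simple and unimodular, while those of $\Phi_n$ lie in $\bbD$.

When $\alpha_n$ decays like $-n^{-b}$ with $0<b<1$, plots of the zeros show a wide gap around $1$ (see \cite{Beware,FineI}). On arcs that stay away from $1$, Last and Simon \cite{FineIV} proved that the paraorthogonal zeros have clock spacing $2\pi/n$. The gap was measured by Simanek \cite[Theorem 1.1]{NoBax}. He showed that for fixed $k$, the $k^{th}$ paraorthogonal zero on either side of $1$ has argument $\pm2|\alpha_n|(1+o(1))$, provided that $\Real\beta<0$ and that the $\alpha_n$ are real and have ``slow decay controlled by'' a negative increasing function $f\sim\alpha_n$. For power decay this bounds the spacing of these zeros by $o(n^{-b})$. The end of Section 3 of \cite{NoBax} records the conjecture, attributed there to \cite{FineI}, that this spacing is $2\pi/n+o(1/n)$. Later work includes general upper bounds on spacings \cite{Spacing}, the behavior of the weight near $1$ \cite{Lukic}, and the macroscopic zero density for varying coefficients \cite{KS}. We know of no earlier determination of the spacing near the gap for general coefficients of this kind.

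We begin by finding exactly when the leading order law holds. We will say that a nonincreasing positive sequence $a_n\to0$ satisfies \textit{condition} (S) if
\begin{equation}\tag{S}
\lim_{\nri}a_n\cdot\#\{j\leq n:a_j\leq(1+\epsilon)a_n\}=\infty\qquad\text{for every }\epsilon>0.
\end{equation}
Equivalently, $na_n\to\infty$ and $a_{n-\lfloor T/a_n\rfloor}/a_n\to1$ for every $T>0$. This is a discrete form of Beurling's slow variation for $1/a_n$ (see \cite[Section 2.11]{BGT}).

\begin{theorem}\label{gap}
Let $a_n>0$ be nonincreasing with limit $0$, and let $\alpha_n\in\bbD$ satisfy $\alpha_n/a_n\to-\lambda$, where $|\lambda|=1$. Fix $\beta\in\partial\bbD$ and put
\[
Z_n=\big\{\theta/(2a_n):-\pi<\theta\leq\pi,\ \Phi_{n+1}^{(\beta)}(e^{i\theta})=0\big\}.
\]
\begin{enumerate}
\item[(a)] Suppose \textup{(S)} holds and $\epsilon>0$ is small. The number of points of $Z_n$ within $\epsilon$ of $1$ tends to infinity, as does the number within $\epsilon$ of $-1$. For large $n$, the points of $Z_n$ in $[-1+\epsilon,1-\epsilon]$ are exactly the following: one point tending to $\Imag(\lambda\bar\beta)$ if $\Real(\lambda\bar\beta)>0$, and one further point tending to $0$ if $\mu(\{1\})>0$.
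\item[(b)] Suppose \textup{(S)} fails. Then for some $\epsilon>0$, the number of points of $Z_n$ in $[-1-\epsilon,1+\epsilon]$ is bounded along a subsequence.
\end{enumerate}
\end{theorem}

Conditions (i)--(iv) of \cite{NoBax} imply (S) for $a_n=|f(n)|$, with $\lambda=1$, and real eventually negative coefficients give $\mu(\{1\})=0$. So Theorem \ref{gap} contains the main theorem of \cite{NoBax}. It also allows complex coefficients and all $\beta$, and its decay hypothesis cannot be weakened.

To see individual zeros we need more regularity. We will say that a real sequence $a_n\to0$ satisfies \textit{condition} (C) if
\begin{enumerate}
\item[(i)] $d_n:=a_n-a_{n+1}$ is positive and nonincreasing for $n\geq J$, for some $J$;
\item[(ii)] $\ell_n:=(2a_nd_n)^{-1/3}$ satisfies $\ell_{n+1}-\ell_n\to0$.
\end{enumerate}
Examples are $c(n+n_0)^{-b}$ with $0<b<1$, $1/\log(n+3)$, and $(n+2)^{-1}\log(n+2)$.

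We write points of the circle as $e^{2it}$. For $0<t<\pi$, let $m=m(t)$ be the least $j\geq J$ with $a_j\leq\sin t$, and define
\begin{gather*}
\rho_j=\sqrt{1-a_j^2},\quad s_j(t)=\sqrt{\sin^2t-a_j^2},\quad \omega_j(t)=\arccos\frac{\cos t}{\rho_j},\quad\kappa_j(t)=\frac{\sin t+a_j}{s_j(t)},\\
S_n(t)=\sum_{j=m}^{n-1}\omega_j(t),\qquad D_n(t)=\sum_{j=m+1}^{n}\frac{\sin t}{s_j(t)}.
\end{gather*}
For $\kappa>0$, let $\Lambda_\kappa$ be the increasing homeomorphism of $\bbR$ that fixes the multiples of $\pi/2$ and obeys $\tan\Lambda_\kappa(x)=\kappa\tan x$. Let $-\iota_1>-\iota_2>\cdots$ be the zeros of the Airy function $\Ai$. Let $\mcp(x)$ be the continuous argument of $\Ai(-x)+i\Ai'(-x)$ with $\mcp(-\infty)=-\pi/2$. Since $x\Ai(-x)^2+\Ai'(-x)^2=\int_{-x}^\infty\Ai^2>0$, the function $\mcp$ is an increasing bijection of $\bbR$ onto $(-\pi/2,\infty)$, and $\mcp(\iota_k)=(k-\frac12)\pi$.

Finally, write $\bar\beta=e^{i\gamma}$ with $0\leq\gamma<2\pi$. Denote the arguments of the zeros of $\Phi_{n+1}^{(\beta)}$ by $\theta_k=2t_k$, where $0\leq\theta_1<\cdots<\theta_{n+1}<2\pi$, and set
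\[
y_k(t)=(k-1)\pi+\frac{\gamma-t}{2}-\frac\pi4,\qquad P_k=\Lambda_{2a_n\ell_n}\big(y_k(\arcsin a_n)\big).
\]
Our main results are the next two theorems.

\begin{theorem}\label{para}
Let $\alpha_n=-a_n$, where $a_n$ satisfies \textup{(C)}. There is a continuous function $\delta$ on $[0,\pi/2]$, with $\delta(0)=-\pi/4$, such that the following hold as $\nri$ for any choice of $\beta=\beta_n\in\partial\bbD$.
\begin{enumerate}
\item[(a)] If $k$ is fixed and $\liminf P_k>-\pi/2$ (which is automatic for $k\geq2$), then
\[
\theta_k=2\arcsin a_n+\frac{\mcp^{-1}(P_k)+o(1)}{a_n\ell_n^2}.
\]
\item[(b)] If $P_1\to-\pi/2$, then $\theta_1=2\arcsin a_n-(4+o(1))\,a_n\sin^2y_1(\arcsin a_n)$.
\item[(c)] If $k=k_n\to\infty$ and $\theta_k\leq\pi$, then
\[
S_n(t_k)+\delta(t_k)=\Lambda_{\kappa_n(t_k)}(y_k(t_k))+o(1),\qquad\theta_{k+1}-\theta_k=\frac{2\pi+o(1)}{D_n(t_k)}.
\]
\end{enumerate}
\end{theorem}

The zeros in the lower half plane are the conjugates of zeros belonging to $\bar\beta$. Every sequence of triples $(n,k,\beta)$ with $\theta_k\le\pi$ has a subsequence covered by (a), (b), or (c), so the description is uniform in $k$ and $\beta$. For fixed $\beta$, the number $\mcp^{-1}(P_k)$ tends to $\iota_k$ if $\gamma>\pi/2$, and to $\iota_{k-1}$ if $\gamma<\pi/2$ and $k\geq2$. The transition takes place in a window of width $1/(a_n\ell_n)$ around $\gamma=\pi/2+\arcsin a_n$, where the zeros of $\Ai'$ appear.

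\begin{theorem}\label{opuc}
Under the same hypothesis, for large $n$ the zeros of $\Phi_n$ are simple and have distinct arguments in $(0,2\pi)$. Label them $z_1,\ldots,z_n$ counterclockwise, so that $z_{n+1-k}=\bar z_k$. There are numbers $\tau_k\in(0,\pi/2]$ such that, uniformly for $1\leq k\leq(n+1)/2$,
\[
S_n(\tau_k)+\delta(\tau_k)=\frac23\iota_k^{3/2}-\frac\pi4+o(1),\qquad
z_k=\exp\left(2i\tau_k-\frac{A_k+o(\min\{1,A_k\})}{D_n(\tau_k)}\right),
\]
where $A_k=\arccosh(a_n^{-1}\sin\tau_k)$. For fixed $k$,
\[
\arg z_k=2\arcsin a_n+\frac{\iota_k+o(1)}{a_n\ell_n^2},\qquad1-|z_k|\sim\frac{d_n}{a_n},
\]
and if $k\to\infty$, then $\arg z_{k+1}-\arg z_k\sim2\pi/D_n(\tau_k)$.
\end{theorem}

For power decay these formulas become explicit.

\begin{corollary}\label{power}
Let $\alpha_n=-c(n+n_0)^{-b}\in(-1,0)$ with $0<b<1$. Let $\theta_k$ denote the increasing arguments of the zeros of either $\Phi_n$ or $\Phi_{n+1}^{(\beta)}$, where $\beta$ is fixed and $\Real\beta<0$.
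\begin{enumerate}
\item[(a)] For fixed $k$,
\[
\theta_k=2\arcsin|\alpha_n|+(4b^2c)^{1/3}\,(\iota_k+o(1))\,n^{-(2+b)/3}.
\]
\item[(b)] If $\theta_k\leq\pi$ and $\theta_k/(2|\alpha_n|)\to R\in(1,\infty]$, then
\[
n(\theta_{k+1}-\theta_k)\to\frac{2\pi}{I_b(R)},\qquad I_b(R)=\int_{R^{-1/b}}^1\frac{dx}{\sqrt{1-R^{-2}x^{-2b}}},\qquad I_b(\infty)=1.
\]
\end{enumerate}
\end{corollary}

By (a), $n(\theta_{k+1}-\theta_k)$ grows like $n^{(1-b)/3}$ for fixed $k$. The spacing conjecture is therefore false for every $b\in(0,1)$. Part (b) gives its correct form: clock spacing holds as soon as $\theta_k/|\alpha_n|\to\infty$.

All of the proofs follow the Szeg\H{o} recursion through three ranges of the index $j$. While $a_j>\sin t$, the phase of a Blaschke product is trapped, much as in \cite[Lemma 2.1]{NoBax}. Near the turning point $m(t)$, the recursion converges to the Airy equation. Beyond it, the recursion can be diagonalized by a transformation of the type used in \cite{BL}. A division at the turning point was used in \cite{KLS,Lukic} to estimate the weight. Airy asymptotics for three-term recurrences appear in other settings in \cite{GBV,MNT,WW}. Here we need the phase itself, with an error $o(1)$ that is uniform from the edge to the bulk, in a complex region large enough to contain the zeros of $\Phi_n$.

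Section \ref{key} contains one lemma for each range, and Section \ref{find} deduces the results above. Section \ref{ext} treats perturbed and positive coefficients. We do not claim that condition (C), unlike (S), is necessary.

\section{The Key Lemmas}\label{key}

Define the Pr\"ufer phase by $\eta_0(\theta)=\theta$ and
\begin{equation}\label{prufer}
\eta_{j+1}=\eta_j+\theta-2\arg(1-\alpha_je^{i\eta_j}),
\end{equation}
with the principal argument. Then $e^{i\eta_j}=z\Phi_j(z)/\Phi_j^*(z)$ at $z=e^{i\theta}$ (see \cite[Section 1]{Spacing}). Since $\Phi_j/\Phi_j^*$ is a Blaschke product of degree $j$, we have $\eta_j'\geq1$ and $\eta_j(\theta+2\pi)=\eta_j(\theta)+2\pi(j+1)$. The zeros of $\Phi_{n+1}^{(\beta)}$ are given by $e^{i\eta_n}=\bar\beta$. The right side of \eqref{prufer} is an increasing function of $\eta_j$, because it lifts an automorphism of $\bbD$.

\subsection{The phase in the gap}
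In the setting of Theorem \ref{gap}, put $\psi_j=\eta_j+\arg\lambda$. Then
\begin{equation}\label{psi}
\psi_{j+1}=\psi_j+\theta-2a_j(\sin\psi_j+o(1))
\end{equation}
as $j\to\infty$, uniformly in $\theta$ and $\psi_j$. Evaluating the step at $\pm\pi/2$ and using its monotonicity gives the following \textit{barrier principle}. For each $x<1$ there is an index $J_x$ such that, if $j\geq J_x$ and $|\theta|\leq2xa_j$, then step $j$ preserves each of the inequalities $\psi\leq\frac\pi2+2\pi l$ and $\psi\geq-\frac\pi2+2\pi l$, $l\in\bbZ$.

\begin{lemma}\label{trap}
Assume \textup{(S)}. Let $\varsigma=1$ if $\mu(\{1\})>0$ and $\varsigma=0$ otherwise. For a suitable choice of $\arg\lambda$,
\[
\lim_{\nri}\psi_n(2xa_n)=\begin{cases}\arcsin x,&-1<x<0,\\ \arcsin x+2\pi\varsigma,&0<x<1,\\ \pm\infty,&\pm x>1.\end{cases}
\]
\end{lemma}

\begin{proof}
First take $\theta=0$ and fix a small $\epsilon>0$. For large $j$, the step \eqref{psi} maps each interval $[2\pi l-\epsilon,2\pi l+\epsilon]$ into itself. It moves any point at distance at least $\epsilon$ from $\pi\bbZ$ toward the nearest point of $2\pi\bbZ$, by at least $a_j\sin\epsilon$. The steps tend to $0$ and $\sum a_j=\infty$, so $\psi_j(0)$ converges to a point of $\pi\bbZ$. Choose $\arg\lambda$ so that the limit is $0$ or $\pi$. We have
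\[
\frac{|\varphi_{j+1}(1)|^2}{|\varphi_j(1)|^2}=\frac{|1-\alpha_je^{i\eta_j(0)}|^2}{1-|\alpha_j|^2}=1+2a_j(\cos\psi_j(0)+o(1)).
\]
Since $ja_j\to\infty$, the series $\sum|\varphi_j(1)|^2$ converges exactly when the limit is $\pi$. The reciprocal of this series is $\mu(\{1\})$ (see \cite[Section 2.7]{OPUC1}), so $\psi_j(0)\to\pi\varsigma$.

Now let $\theta=2xa_n$, fix $T$, and put $j_1=n-\lfloor T/a_n\rfloor$. By (S), the steps from $j_1$ to $n$ read $\psi_{j+1}=\psi_j+a_n(2x-2\sin\psi_j+o(1))$. Hence $\psi_n$ is within $o(1)$ of the image of $\psi_{j_1}$ under the time $T$ flow of
\[
\psi'=2x-2\sin\psi.
\]
If $x>1$, then $\psi_{j_1}(\theta)\geq\psi_{j_1}(0)\geq-1$, and the flow has speed at least $2(x-1)$. As $T$ is arbitrary, $\psi_n\to\infty$. The case $x<-1$ is symmetric.

Let $0<|x|<1$. We apply the barrier principle from a large fixed index, at which $\psi_j(\theta)\to\psi_j(0)$, and we use monotonicity in $\theta$. If $\varsigma=0$, this gives $|\psi_{j_1}|\leq\pi/2$. If $\varsigma=1$, it gives $\psi_{j_1}\in[\pi-o(1),5\pi/2]$ for $x>0$ and $\psi_{j_1}\in[-\pi/2,\pi+o(1)]$ for $x<0$. In each case $\psi_{j_1}$ stays in a compact subset, independent of $T$, of the basin of attraction of the asserted limit. Let $\nri$ and then $T\to\infty$.
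\end{proof}

\subsection{The turning point}
For the rest of this section, $\alpha_n=-a_n$ and (C) holds. By (ii), $\ell_m=o(m)$ and $\ell_j/\ell_m\to1$ uniformly for $|j-m|\leq T\ell_m$ as $m\to\infty$. Both $a_j$ and $d_j$ are monotone, so $a_j/a_m\to1$ and $d_j/d_m\to1$ in that range. Thus
\begin{equation}\label{linear}
a_j=a_m-\Big(\frac{j-m}{\ell_m}+o(1)\Big)d_m\ell_m,\qquad d_m\ell_m=\frac1{2a_m\ell_m^2}.
\end{equation}
In particular $d_m\ell_m=o(a_m)$. Therefore $a_m\ell_m\to\infty$, and (S) holds for the tail of the sequence.

Define entire functions $p_j(t),q_j(t)$, real on $\bbR$, by
\begin{equation}\label{pq}
e^{i\pi/4}(p_j+iq_j)=e^{-i(j-\frac12)t}\varphi_j(e^{2it}),\qquad e^{-i\pi/4}(p_j-iq_j)=e^{-i(j+\frac12)t}\varphi_j^*(e^{2it}).
\end{equation}
The Szeg\H{o} recursion becomes the unimodular system
\begin{equation}\label{system}
\begin{pmatrix}p_{j+1}\\q_{j+1}\end{pmatrix}=\frac1{\rho_j}\begin{pmatrix}\cos t&-(\sin t+a_j)\\ \sin t-a_j&\cos t\end{pmatrix}\begin{pmatrix}p_j\\q_j\end{pmatrix}.
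\end{equation}
For real $t$, comparison with \eqref{prufer} shows that
\[
\chi_j(t):=\tfrac12(\eta_j(2t)-t)-\tfrac\pi4
\]
is an argument of $p_j+iq_j$. It is strictly increasing in $t$, and it satisfies $\chi_j(0)=-\pi/4$ and $|\chi_{j+1}-\chi_j-t|\leq\arcsin|a_j|$. The $k^{th}$ zero of $\Phi_{n+1}^{(\beta)}$ is characterized by
\begin{equation}\label{bc}
\chi_n(t_k)=y_k(t_k).
\end{equation}
Note that $\Lambda_\kappa(\chi_j)$ is an argument of $p_j+i\kappa q_j$. We will also use that $\Lambda_\kappa\circ\Lambda_{\kappa'}=\Lambda_{\kappa\kappa'}$, that $\Lambda_\kappa$ is $\kappa$-Lipschitz for $\kappa\geq1$, and that $|\Lambda_\kappa-\Lambda_{\kappa'}|\leq\frac12|\log(\kappa/\kappa')|$.

\begin{lemma}\label{airy}
Let $m\to\infty$ and $(j-m)/\ell_m\to x\in\bbR$. Put $K=2a_m\ell_m$ and $t(\zeta)=\arcsin a_m+\zeta/(2a_m\ell_m^2)$.
\begin{enumerate}
\item[(a)] $\Lambda_K(\chi_j(t(\zeta)))\to\mcp(x+\zeta)$, locally uniformly in $\zeta\in\bbR$.
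\item[(b)] Each real point has a complex neighborhood on which $Kq_j(t(\zeta))/p_j(t(\zeta))$ converges to $\Ai'(-x-\zeta)/\Ai(-x-\zeta)$, uniformly in the spherical metric.
\item[(c)] If $0\leq t\leq\pi/2$ and $\ell_m^2(a_m^2-\sin^2t)\to\infty$, then
\[
\tan\chi_m(t)=-(1+o(1))\sqrt{\frac{a_m-\sin t}{a_m+\sin t}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\le t\le\pi/2$ and $\sin t\leq a_i$, then \eqref{system} preserves the quadrant $p\geq0\geq q$. Since $\chi_J(t)\to-\pi/4$ as $t\to0$, for small $t\geq0$ we obtain
\begin{equation}\label{quadrant}
\chi_i(t)\in[-\pi/2,0]\quad\text{whenever $i\geq J$ and $a_i\geq\sin t$.}
\end{equation}

(a) It suffices to treat a convergent sequence of real parameters, whose limit we call $\zeta$. Put $V_i=(p_i,Kq_i)^T$ and $x_i=(i-m)/\ell_m$. For bounded $x_i$, \eqref{linear} gives $\sin^2t-a_i^2=O(\ell_m^{-2})$, hence $\cos t/\rho_i=1+O(\ell_m^{-2})$, and
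\[
V_{i+1}=\left[I+\frac1{\ell_m}\begin{pmatrix}0&-1\\x_i+\zeta&0\end{pmatrix}+o\Big(\frac1{\ell_m}\Big)\right]V_i.
\]
This is an Euler scheme. Along a subsequence, $V_i/\|V_m\|$ therefore converges locally uniformly in $x_i$ to $(f,-f')$, where $f\neq0$ solves $f''(x)=-(x+\zeta)f(x)$. By \eqref{quadrant}, $f\geq0$ and $f'\geq0$ near $-\infty$. So $f$ is bounded there, and it is a positive multiple of $\Ai(-x-\zeta)$.

This proves (a) modulo $2\pi$. For very negative $x_i$, both $\Lambda_K(\chi_i)$ and $\mcp(x_i+\zeta)$ lie in $[-\pi/2,0]$. Since $\Lambda_K(\chi_i)$ changes by at most $\pi+o(1)$ in one step, the multiple of $2\pi$ is zero throughout.

(b) By \eqref{pq}, $|p_j+iq_j|<|p_j-iq_j|$ for $\Imag t>0$. Hence $q_j/p_j$ is not real off the real axis. By (a), on a small real interval around the given point, either $Kq_j/p_j$ or its reciprocal converges uniformly to a bounded function. On the disk having that interval as a diameter, these functions omit $\infty$ and all large real values. The theorems of Montel and Vitali give the claim.

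(c) Put $L=(a_m^2-\sin^2t)^{-1/2}$ and $K'=(a_m+\sin t)L$. Then $L\to\infty$ and $L=o(\ell_m)$. By \eqref{linear}, $a_i\pm\sin t\sim a_m\pm\sin t$ for $|i-m|\leq TL$. Repeat the proof of (a) with $L$ and $K'$ in place of $\ell_m$ and $K$. The limit equation is now $f''=f$, and \eqref{quadrant} selects $f=e^x$. Thus $K'q_m/p_m\to-1$.
\end{proof}

\subsection{Beyond the turning point}
Suppose $j\geq J$ and $\sin t>a_j$. We have $e^{\pm i\omega_j}=(\cos t\pm is_j)/\rho_j$, and \eqref{system} is equivalent to
\begin{equation}\label{rotate}
p_{j+1}\pm i\kappa_jq_{j+1}=e^{\pm i\omega_j}(p_j\pm i\kappa_jq_j).
\end{equation}
Set $\phi_j=\Lambda_{\kappa_j}(\chi_j)$. Then $\Lambda_{\kappa_j}(\chi_{j+1})=\phi_j+\omega_j$. This holds modulo $2\pi$ by \eqref{rotate}, and it holds exactly, as one sees by deforming $a_j$ to $0$ with $\chi_j$ and $t$ fixed. Consequently
\begin{equation}\label{step}
|\phi_{j+1}-\phi_j-\omega_j|\leq\tfrac12\log(\kappa_j/\kappa_{j+1}).
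\end{equation}
As $\kappa_j$ decreases to $1$, the limit $\delta(t):=\lim_j(\phi_j(t)-S_j(t))$ exists locally uniformly on $(0,\pi/2]$. It is continuous there, since $S_j$ is. We write
\[
W_j=\frac{p_j+i\kappa_jq_j}{p_j-i\kappa_jq_j}=e^{2i\phi_j}.
\]

\begin{lemma}\label{wkb}
We have $\delta(0+)=-\pi/4$. Moreover, let $\nri$, and let $\tau=\tau(n)\in(0,\pi/2]$ satisfy $\ell_n^2(\sin^2\tau-a_n^2)\to\infty$. Fix $M>0$ and put
\[
\sigma=\sin\tau,\quad R=\sigma/a_n,\quad D=D_n(\tau),\quad\mcb=\{t\in\bbC:|t-\tau|\leq(\tfrac12\log R+M)/D\}.
\]
Then $\phi_n$ continues analytically to $\mcb$ for large $n$, and uniformly on $\mcb$,
\begin{equation}\label{main}
\phi_n(t)=S_n(\tau)+\delta(\tau)+(t-\tau)D+o(1),\qquad\frac{\sigma|t-\tau|}{s_n(\tau)^2}=o(1).
\end{equation}
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\tau$ converges and that $R$ is either bounded or tends to infinity. We fix a large integer $T$. Constants $C$ and $O(\cdot)$ will not depend on $T$, while $o(1)$ refers to $\nri$ with $T$ fixed. The quantities $m$, $s_j$, and $D_j$ are evaluated at $\tau$ unless $t$ is displayed. Put
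\[
N=n-m,\qquad\xi_j=\frac{j-m}{N},\qquad g_j=\frac{\sigma d_j}{s_j^3}.
\]
For $j\geq m$ the sequence $s_j^2$ is nonnegative, increasing, and concave. Thus $s_i^2\geq\frac{i-m}{j-m}s_j^2$ for $m<i\leq j$. Also $(j-m)d_j\leq\sigma-a_j\leq s_j^2/\sigma$. It follows that $g_j$ decreases and that, for $m<j\leq n$,
\begin{equation}\label{concave}
s_j\geq\sqrt{\xi_j}\,s_n,\quad D\geq\frac{N\sigma}{s_n},\quad D_j\leq\frac{2(j-m)\sigma}{s_j}\leq2\sqrt{\xi_j}\,D,\quad g_j\leq\frac1{(j-m)s_j}.
\end{equation}
If $R\to\infty$, then every $j\ge J$ with $a_j\leq2a_n$ has $j\geq m$, so (S) gives $a_nN\to\infty$.

\smallskip
\textit{Step 1: the matching index.} If $\tau\to0$, then $m\to\infty$ and $a_m\leq\sigma<a_{m-1}$. By \eqref{linear}, $\ell_m^2s_j^2=(j-m)/\ell_m+o(1)$ for $0\le j-m=O(\ell_m)$. The hypothesis on $\tau$ therefore forces $N/\ell_m\to\infty$. We put $j_0=m+\lceil T\ell_m\rceil$, and then $g_{j_0}\to\frac12T^{-3/2}$. If $\lim\tau>0$, then $m$ is bounded and we put $j_0=T$. In both cases $j_0<n$, the product $(j_0-m)s_{j_0}$ is bounded in $n$, and $\limsup_ng_{j_0}\to0$ as $T\to\infty$. We claim that
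\begin{equation}\label{nu}
\nu:=\frac{\sigma\log^2(2R)}{s_{j_0}^2D}\to0.
\end{equation}
If $\lim\tau>0$, this follows from $D\geq N\sim n$ and $R=o(n)$. If $\tau\to0$, then $\sigma/s_{j_0}^2\sim a_m\ell_m^2/T$. Keeping only the first $T'\ell_m$ terms of $D$ shows that $\liminf D/(a_m\ell_m^2)\geq2\sqrt{T'}$ for every $T'$. This proves \eqref{nu} for bounded $R$. If $R\to\infty$, then $Nd_m\geq a_m-a_n\geq a_m/2$, so
\[
a_m\ell_m^2\leq(a_m/d_m)^{2/3}a_m^{-1/3}\leq CN^{2/3}\sigma^{-1/3}\leq CD\,(Ra_nN)^{-1/3},
\]
and \eqref{nu} follows again.

On $\mcb$ we have $|t-\tau|\leq C\log(2R)/D$, so \eqref{nu} gives $\sigma|t-\tau|/s_{j_0}^2\to0$. This implies the second assertion of \eqref{main}. It also shows that $\sin t\sim\sigma$ and $\sqrt{\sin^2t-a^2}\sim\sqrt{\sigma^2-a^2}$, uniformly for $t\in\mcb$ and $0\leq a\leq a_{j_0}$. In particular $s_j(t)$, $\kappa_j(t)$, and $\omega_j(t)$ are analytic on $\mcb$ for $j\geq j_0$.

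\smallskip
\textit{Step 2: the accumulated rotation.} We have $\omega_i'(t)=\sin t/s_i(t)$ and $\omega_i''(t)=-a_i^2\cos t/s_i(t)^3$. Taylor's formula gives, for $j_0\leq j\leq n$,
\begin{equation}\label{taylor}
\sum_{i=j_0}^{j-1}\omega_i(t)=S_j(\tau)-S_{j_0}(\tau)+(t-\tau)D_j+o(1).
\end{equation}
Indeed, the quadratic remainder is at most $C|t-\tau|^2D\sigma/s_{j_0}^2=O(\nu)$. Replacing $\sum_{i=j_0}^{j-1}\sigma/s_i$ by $D_j$ costs at most $|t-\tau|D_{j_0}$, which is $o(1)$ by \eqref{concave} and \eqref{nu}. Let $u_j=e^{2i\omega_j(t)}$ and $E_j=u_{j_0}\cdots u_{j-1}$. Then
\begin{equation}\label{weight}
|E_j|^{\pm1}\leq Cw_j,\qquad w_j:=R^{D_j/D}\leq R^{\min\{1,2\sqrt{\xi_j}\}}.
\end{equation}

\smallskip
\textit{Step 3: diagonalization.} Let $X_j=(p_j+i\kappa_jq_j,\,p_j-i\kappa_jq_j)^T$, evaluated at $t$. By \eqref{rotate}, $X_{j+1}$ is a nonzero multiple of $B_jX_j$, where
\[
B_j=\begin{pmatrix}u_j&\epsilon_j\\ \epsilon_ju_j&1\end{pmatrix},\qquad\epsilon_j=\frac{\kappa_j-\kappa_{j+1}}{\kappa_j+\kappa_{j+1}}=\tanh\left(\frac12\int_{a_{j+1}}^{a_j}\frac{\sin t\,da}{\sin^2t-a^2}\right).
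\]
Thus $\epsilon_j=e_j+O(g_j^2s_j^2)$, where $e_j=d_j\sin t/(2s_j(t)^2)=O(g_js_j)$. Define
\[
h_j=\frac{e_j}{1-u_j},\qquad Q_j=\begin{pmatrix}1&h_j\\-u_jh_j&1\end{pmatrix}.
\]
The off-diagonal entries of $Q_j$ are $d_jH_\pm(a_j)$, where
\[
H_\pm(a)=\pm\frac{i\sin t\,(\cos t\mp is)}{4s^3},\qquad s=\sqrt{\sin^2t-a^2}.
\]
For $0\le a\leq a_j$ we have $|H_\pm|\leq C\sigma/s_j^3$ and $|H_\pm'|\leq C\sigma^2/s_j^5$. Hence $Q_j=I+O(g_j)$ is invertible when $T$ is large. Using $u_jh_j+e_j=h_j$, we find
\begin{gather*}
B_jQ_j=Q_j\diag(u_j,1)+O(r_j),\qquad Q_{j+1}-Q_j=O(r_j),\\
r_j:=\frac{\sigma(d_j-d_{j+1})}{s_j^3}+\frac{\sigma^2d_j^2}{s_j^5}.
\end{gather*}
Since $d_i$ is nonincreasing and $s_i\leq s_{i+1}\leq2s_i$ for $i\geq j_0$,
\begin{equation}\label{tail}
\sum_{i\geq j}r_i\leq g_j+C\sigma^2d_j\int_0^{a_j}\frac{da}{(\sigma^2-a^2)^{5/2}}\leq Cg_j\qquad(j\geq j_0).
\end{equation}
By \eqref{weight}, the vectors $Y_j=\diag(E_j,1)^{-1}Q_j^{-1}X_j$ obey $Y_{j+1}=(I+O(r_jw_j))Y_j$, up to scalar factors. In the same way, $\diag(E_n,1)^{-1}X_n=(I+O(g_nw_n))Y_n$.

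\smallskip
\textit{Step 4: summing the errors.} We claim that
\begin{equation}\label{errors}
g_nw_n+\sum_{j=j_0}^{n-1}r_jw_j\leq Cg_{j_0}+o(1).
\end{equation}
For bounded $R$ this follows from \eqref{tail}. Let $R\to\infty$. Then $s_n\geq\sigma/2$, so $g_j\leq2/(\sigma N\xi_j^{3/2})$ by \eqref{concave}. We apply \eqref{weight} and \eqref{tail} in three ranges.
\begin{itemize}
\item The indices with $\xi_j\leq\log^{-2}R$ have $w_j\leq e^2$ and contribute $O(g_{j_0})$.
\item Those with $\log^{-2}R<\xi_j\leq1/16$ contribute $O(R^{1/2}\log^3R/(\sigma N))$.
\item The remaining indices and the term $g_nw_n$ contribute $O(R/(\sigma N))$.
\end{itemize}
Since $R/(\sigma N)=1/(a_nN)\to0$, this proves \eqref{errors}.

\smallskip
\textit{Step 5: matching.} If $\lim\tau>0$, then $W_{j_0}(t)/W_{j_0}(\tau)\to1$ on $\mcb$ by continuity. By \eqref{step}, $\phi_{j_0}(\tau)-S_{j_0}(\tau)$ is within $\frac12\log\kappa_{j_0}(\tau)$ of $\delta(\tau)$, and this bound is small for large $T$.

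If $\tau\to0$, then by \eqref{nu} the points of $\mcb$ have the form $t(\zeta)$ of Lemma \ref{airy} with $\zeta\to0$. Also $\kappa_{j_0}(t)/K\to T^{-1/2}$. That lemma gives $W_{j_0}(t)/W_{j_0}(\tau)\to1$ and
\[
\phi_{j_0}(\tau)\to\Lambda_{T^{-1/2}}(\mcp(T))=\tfrac23T^{3/2}-\tfrac\pi4+O(T^{-3/2}).
\]
The last equality comes from the classical expansions of $\Ai(-T)$, $\Ai'(-T)$, and $\iota_k$ in \cite[Section 10.4]{AS}. Since $\omega_j(\tau)\sim s_j$, a Riemann sum gives $S_{j_0}(\tau)\to\frac23T^{3/2}$. So in this case $\phi_{j_0}(\tau)-S_{j_0}(\tau)=-\pi/4+O(T^{-3/2})+o(1)$.

In both cases, Steps 3 and 4 now show that $W_n(t)=E_nW_{j_0}(\tau)(1+O(g_{j_0})+o(1))$. Thus $W_n$ is analytic and nonzero on $\mcb$. By \eqref{taylor},
\[
\phi_n(t)=S_n(\tau)+\big(\phi_{j_0}(\tau)-S_{j_0}(\tau)\big)+(t-\tau)D+O(g_{j_0})+o(1),
\]
up to a multiple of $\pi$ that is constant on $\mcb$. This multiple is zero. Indeed, at $t=\tau$ we have $|E_j|=1$, so the same estimate holds at every index between $j_0$ and $n$, and by \eqref{step} the error changes by only $O(g_{j_0})$ in one step.

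Let $\nri$ and then $T\to\infty$. We obtain \eqref{main}, with $-\pi/4$ in place of $\delta(\tau)$ when $\tau\to0$. Finally, given any sequence $\tau\to0$, we may let $n$ grow so fast that the hypothesis holds and $\phi_n(\tau)-S_n(\tau)-\delta(\tau)\to0$. This shows that $\delta(0+)=-\pi/4$ and completes the proof.
\end{proof}

\section{Finding The Zeros}\label{find}

\begin{proof}[Proof of Theorem \ref{gap}]
The zeros correspond to the solutions of $e^{i\psi_n(\theta)}=\lambda\bar\beta$, and $\psi_n$ is continuous and strictly increasing. Part (a) can therefore be read off from Lemma \ref{trap}. The infinite limits produce the points near $\pm1$. On $(-1,1)$, the function $e^{i\arcsin x}$ covers the open right half of the circle once. The jump by $2\pi\varsigma$ produces $\varsigma$ further points tending to $0$.

If (S) fails, there are $\epsilon,T>0$ and a subsequence on which at most $T/a_n$ indices $j\leq n$ have $a_j\leq(1+2\epsilon)a_n$. Let $\theta=\pm2(1+\epsilon)a_n$. The barrier principle with $x=(1+\epsilon)/(1+2\epsilon)$ keeps $\psi_j(\theta)$ bounded as long as $a_j>(1+2\epsilon)a_n$. Each remaining step changes it by $O(a_n)$. Hence $\psi_n(\theta)$ is bounded along the subsequence, which proves (b).
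\end{proof}

\begin{proof}[Proof of Theorem \ref{para}]
We use Lemma \ref{airy} with $m=j=n$. For fixed real $\zeta$, the Lipschitz bound for $\Lambda_K$ gives $\Lambda_K(y_k(t(\zeta)))=P_k+O(1/\ell_n)$. Hence
\begin{equation}\label{sign}
\Lambda_K(\chi_n(t(\zeta)))-\Lambda_K(y_k(t(\zeta)))=\mcp(\zeta)-P_k+o(1).
\end{equation}
The left side is increasing in $\zeta$, and by \eqref{bc} it vanishes when $t(\zeta)=t_k$. Passing to subsequences on which $P_k$ converges, we obtain (a).

In case (b), \eqref{sign} shows that $t_1<t(\zeta)$ eventually, for every $\zeta$. So Lemma \ref{airy}(c) applies at $t_1$. Let $y=y_1(t_1)=\chi_n(t_1)$, which lies in $[-\pi/4-o(1),0)$. Solving that formula for $a_n-\sin t_1$ gives
\[
\arcsin a_n-t_1\sim a_n-\sin t_1\sim2a_n\sin^2y.
\]
In particular $y-y_1(\arcsin a_n)=O(a_n\sin^2y)=o(|y|)$, and (b) follows.

In case (c) we have $\chi_n(t_k)\to\infty$, so $t_k>t(\zeta)$ eventually, for every $\zeta$. Thus Lemma \ref{wkb} applies with $\tau=t_k$. The first formula is \eqref{bc} combined with \eqref{main} at $t=\tau$. For the second, let $t$ be real with $|t-\tau|\leq4/D$. We have $\kappa_n\leq C\sigma/s_n$ and $|(\log\kappa_n)'|\leq C\sigma/s_n^2$ there. So $\Lambda_{\kappa_n(t)}(y_k(t))$ varies by $O(\sigma|t-\tau|/s_n^2)=o(1)$. Since $y_{k+1}=y_k+\pi$,
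\[
\phi_n(t)-\Lambda_{\kappa_n(t)}(y_{k+1}(t))=(t-\tau)D-\pi+o(1).
\]
The left side vanishes only at $t_{k+1}$. Hence $t_{k+1}-t_k=(\pi+o(1))/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opuc}]
Define $\tau_k$ for $1\leq k\leq n$ by $\chi_n(\tau_k)=(k-\frac12)\pi$, and put $\tau_0=0$. Since $\eta_n$ is odd, $\chi_n(\pi-t)=n\pi-\chi_n(t)$. Thus $0<\tau_1<\cdots<\tau_n<\pi$ and $\tau_{n+1-k}=\pi-\tau_k$. By \eqref{pq}, $\Phi_n(e^{2it})=0$ if and only if $p_n+iq_n=0$.

For $k\leq(n+1)/2$ we will find a solution $\hat t_k$ with
\begin{equation}\label{goal}
\hat t_k=\tau_k+\frac{iA_k+o(\min\{1,A_k\})}{2D_n(\tau_k)}.
\end{equation}
We may take $\hat t_k$ to be a solution nearest to $\tau_k+iA_k/(2D_n(\tau_k))$. To prove \eqref{goal} uniformly in $k$, it then suffices to treat fixed $k$ and sequences $k\to\infty$.

\textit{Fixed $k$.} By Lemma \ref{airy} with $m=j=n$, we have $\tau_k=t(\zeta_k)$ with $\zeta_k\to\iota_k$. The functions $F_n(\zeta)=p_n/(Kq_n)$ converge near $\iota_k$ to $\Ai(-\zeta)/\Ai'(-\zeta)$, whose derivative at $\iota_k$ is $-1$. Also $F_n(\zeta_k)=0$. Our equation is $F_n(\zeta)=-i/K$, and $K\to\infty$, so it has a solution $\zeta=\zeta_k+(i+o(1))/K$. That is,
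\[
\hat t_k=\tau_k+\frac{i+o(1)}{4a_n^2\ell_n^3}=\tau_k+(i+o(1))\frac{d_n}{2a_n}.
\]
Riemann sums based on \eqref{linear}, dominated by means of \eqref{concave}, give
\[
S_n(\tau_k)\to\tfrac23\iota_k^{3/2},\qquad D_n(\tau_k)\sim2\sqrt{\iota_k}\,a_n\ell_n^2.
\]
Moreover $A_k\sim\sqrt{\iota_k}/(a_n\ell_n)$, so $A_k/D_n(\tau_k)\sim d_n/a_n$. This proves \eqref{goal}, the equation for $\tau_k$, and the formulas for fixed $k$.

\textit{The case $k\to\infty$.} As before, Lemma \ref{wkb} applies with $\tau=\tau_k$, and we take $M=4$. We have $\phi_n(\tau)=(k-\frac12)\pi$ and $\frac23\iota_k^{3/2}=(k-\frac14)\pi+o(1)$. So \eqref{main} gives the equation for $\tau_k$, and it also gives $|\tau_{k\pm1}-\tau_k|\sim\pi/D$. The equation $p_n+iq_n=0$ is equivalent to
\[
W_n=\frac{1-\kappa_n}{1+\kappa_n}=-e^{-A(t)},\qquad A(t):=\log\frac{\sin t+s_n(t)}{a_n}.
\]
Since $W_n(\tau)=-1$, it is enough to solve
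\begin{equation}\label{solve}
\phi_n(t)-\phi_n(\tau)=\tfrac i2A(t).
\end{equation}
Here $A(\tau)=A_k\leq\log(2R)$ and $A'(t)=\cos t/s_n(t)$. By the second part of \eqref{main}, $A'=o(D)$ and $A(t)=A_k+o(1)$ on $\mcb$. The difference of the two sides of \eqref{solve} is therefore $(t-\tau)D-\frac i2A_k+o(1)$. Rouch\'e's theorem gives a solution $\hat t_k=\tau+(iA_k+o(1))/(2D)$. This is \eqref{goal} when $A_k\geq1$. When $A_k<1$, Cauchy's estimate applied to \eqref{main} gives $\phi_n'=(1+o(1))D$ for $|t-\tau|\leq1/D$. Then \eqref{solve} becomes $(1+o(1))(\hat t_k-\tau)D=\frac i2A_k$, and \eqref{goal} holds again.

\textit{Counting.} In both cases $\Real\hat t_k-\tau_k=o(\min_\pm|\tau_{k\pm1}-\tau_k|)$. For $k>(n+1)/2$, put $\hat t_k=\pi-\overline{\hat t_{n+1-k}}$, which is also a solution. For large $n$ the real parts of $\hat t_1,\ldots,\hat t_n$ are strictly increasing and lie in $(0,\pi)$. Hence $z_k=e^{2i\hat t_k}$ are $n$ distinct zeros of $\Phi_n$, and there are no others.
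\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
Here $1/(a_n\ell_n^2)=(4d_n^2/a_n)^{1/3}\sim(4b^2c)^{1/3}n^{-(2+b)/3}$. If $\Real\beta<0$, then $P_k\to(k-\frac12)\pi$. This gives (a).

In (b), part (a) forces $k\to\infty$. Let $\tau$ stand for $t_k$ or $\tau_k$. Then $\sin\tau/a_n\to R$ and $m/n\to R^{-1/b}$. If $j/n\to x>R^{-1/b}$, then $\sin\tau/s_j\to(1-R^{-2}x^{-2b})^{-1/2}$. By \eqref{concave}, these terms are at most $C\xi_j^{-1/2}$. Dominated convergence gives $D_n(\tau)/n\to I_b(R)$.
\end{proof}

\section{Extensions and Generalizations}\label{ext}

The coefficients need not be convex themselves. Part (b) of the next theorem covers $\alpha_n=-cn^{-b}+O(n^{-b-1})$, as well as the finite sums of powers considered in \cite[Theorem 5]{Lukic} when the leading exponent is less than $1$. The error allowed in part (a) is $o(1/(a_n\ell_n^2))$, so it includes everything of smaller order than the Airy term.

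\begin{theorem}\label{perturb}
Let $a_n$ satisfy \textup{(C)} and let the $\alpha_n$ be real.
\begin{enumerate}
\item[(a)] If $\alpha_n=-a_n+o(d_n\ell_n)$, then parts \textup{(a)} and \textup{(b)} of Theorem \ref{para} hold.
\item[(b)] If $\alpha_n=-a_n+O(d_n)$ and $nd_n=O(a_n)$, then Theorems \ref{para} and \ref{opuc} hold in full.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The expansion \eqref{linear} remains true with $-\alpha_j$ on the left. For large $i$ we have $-\alpha_i\geq a_{i+\lceil\ell_i\rceil}$, and the right side is decreasing in $i$. So, after increasing $J$, \eqref{quadrant} holds whenever $a_{i+\lceil\ell_i\rceil}\geq\sin t$. This is all that the proof of Lemma \ref{airy} requires.

(b) It remains to check Lemma \ref{wkb}. The matrix in \eqref{system} changes by $O(d_j)$. This adds $O(\sigma d_j/s_j)$ to the right side of \eqref{step} and to $r_j$. The new terms satisfy
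\[
\sum_{i\geq j}\frac{\sigma d_i}{s_i}\leq C\int_0^{a_j}\frac{\sigma\,da}{\sqrt{\sigma^2-a^2}}\leq Ca_j.
\]
Hence $\delta$ is still defined and continuous. For bounded $R$, and in the first range of Step 4, the new terms contribute $O(a_{j_0})$, which vanishes when $\nri$ and then $T\to\infty$.

Let $R\to\infty$. The hypothesis $nd_n=O(a_n)$ and the inequality $j\geq\xi_jn$ give $a_j\leq Ca_n\xi_j^{-c}$ for some constant $c$. Since $a_n\leq1/R$, the second range contributes $O(R^{-1/2}\log^{2c}R)$. In the third range $\sigma d_j/s_j\leq Ca_n/n$. There we use $D-D_j\geq n-j$ and $D\leq4n$, which give $w_j\leq R^{1-(n-j)/(4n)}$. The contribution is $O(a_nR/\log R)=o(1)$.
\end{proof}

Changing the sign of the coefficients creates a mass point at $1$, which captures one zero.

\begin{theorem}\label{positive}
Let $\alpha_n=a_n$, where $a_n$ satisfies \textup{(C)}. Parts \textup{(a)} and \textup{(c)} of Theorem \ref{para} hold if we set $e^{i\gamma}=-\bar\beta$ and label the zeros by $\eta_n(\theta_k)=\gamma+(2k-1)\pi$. Theorem \ref{opuc} holds for $n-1$ of the zeros of $\Phi_n$, with $z_{n-k}=\bar z_k$ and $1\leq k\leq n/2$. The remaining zero $z_0$ lies in $(0,1)$, and
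\[
1-z_0\sim2\mu(\{1\})\prod_{j=0}^{n-1}\frac{1-a_j}{1+a_j}.
\]
\end{theorem}

\begin{proof}
Replace $\eta_j$ by $\eta_j-\pi$, and multiply the right sides of \eqref{pq} by $-i$ and $i$ respectively. Then \eqref{system} and \eqref{bc} are unchanged, but now $\chi_j(0)=-3\pi/4$ and $\chi_n(\pi-t)=(n-1)\pi-\chi_n(t)$.

The initial value enters Lemmas \ref{airy}(a,b) and \ref{wkb} only through \eqref{quadrant}, used with $t\sim a_m$. While $a_i\geq\sin t$, monotonicity keeps $\chi_i$ in $(-3\pi/4,0]$. As long as $\chi_i<-\pi/2$, the shifted phase $\eta_i-\pi$ lies in $(-\pi,0)$, so $\chi_i$ increases by at least $t$ in each step. Hence \eqref{quadrant} holds after $O(1/a_m)=o(m)$ steps, which suffices. The proofs in Section \ref{find} now give the assertions about $\theta_k$ and $z_1,\ldots,z_{n-1}$.

The last zero lies in $(0,1)$ because $\Phi_n(0)<0<\Phi_n(1)$. The Christoffel--Darboux formula \cite[Section 2.2]{OPUC1} gives
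\[
\frac1{\varphi_n(1)^2}\sum_{j=0}^{n-1}\varphi_j(1)^2=\sum_{k=0}^{n-1}\frac{1-|z_k|^2}{|1-z_k|^2}=\frac{1+z_0}{1-z_0}+O(n/a_n).
\]
Here $\varphi_n(1)^2=\prod_{j<n}(1-a_j)/(1+a_j)$ decays faster than any power of $n$, since $na_n\to\infty$. The sum on the left tends to $1/\mu(\{1\})$, and the formula for $z_0$ follows.
\end{proof}

\end{document}
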